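\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\CL{{\mathcal L}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBR{{\mathbb R}}
\newcommand\inverse{^{-1}}
\newcommand\Av{\operatorname{Av}}
\newcommand\Res{\operatorname{Res}}
\newcommand\lev{\operatorname{lev}}
\newcommand\spn{\operatorname{span}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[A case-free proof of the Felder-Veselov conjecture]
{A case-free proof of the Felder-Veselov conjecture on the cohomology of
complements of Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For a finite Coxeter group $W$, the $W$-invariants in the cohomology of
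  the complement of the reflection arrangement have a basis indexed by the
  classes of special involutions. This was conjectured by Felder and Veselov
  and proved, type by type, by them and by Douglass, Pfeiffer, and R\"ohrle.
  We give a short proof that uses neither a computer nor the classification
  of finite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group, acting as a reflection group on a
Euclidean space $V$ whose dimension $l$ is the size of a Coxeter generating
set $S$. Removing the complexified reflecting hyperplanes from
$\BBC\otimes_\BBR V$ leaves a manifold $M_W$ on which $W$ acts. We are
concerned with the invariants $H^*(M_W)^W$ in its cohomology with complex
coefficients.

Brieskorn \cite{brieskorn} found the Poincar\'e polynomial of $H^*(M_W)^W$
for each irreducible $W$. Felder and Veselov \cite{fv} proposed an explicit
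basis, checked it outside types $E_7$, $E_8$, $F_4$, $H_3$, and $H_4$, and
asked for a conceptual proof valid for all $W$. Douglass, Pfeiffer, and
R\"ohrle \cite{dpr1} settled the remaining types by machine. Their argument
also draws on Brieskorn's calculation and on case-by-case results about
normalizers of parabolic subgroups \cite{howlett,pr}. They later gave a
proof without a computer, as part of a study of complex reflection groups
\cite{dpr2}. That proof still goes through the classification, and we know
of no earlier one that avoids it.

In this note we prove the conjecture for all $W$ at once, from the
Orlik-Solomon presentation and textbook facts about root systems. The main
step is to compute the iterated residues of a signed sum over chambers.
These residues are products of factors $1-(-1)^n$, where $n$ counts certain
roots, so the computer calculation in \cite{dpr1} is replaced by a question
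of parity. The same formula supplies the upper bound for which \cite{dpr1}
quotes Brieskorn. In \S\ref{sec:2} we state the results and reduce them to
one proposition, and in \S\ref{sec:3} we prove that proposition.

\section{Background and main results}\label{sec:2}

Let $\Phi$ be the set of unit vectors $\alpha\in V$ for which the reflection
$s_\alpha$ lies in $W$. For a subspace $U$ of $V$, put $\Phi_U=\Phi\cap U$
and $W_U=\langle s_\alpha\mid \alpha\in\Phi_U\rangle$. We use the following
standard facts \cite[Ch.~1]{humphreys}.
\begin{itemize}
\item[(R1)] The positive systems of $\Phi_U$, its simple systems, and its
  chambers in $U$ correspond to one another bijectively, and $W_U$ permutes
  each of these families simply transitively. If $P$ is a positive system
  and $w\in W_U$, then $\det w=(-1)^{|P\cap -wP|}$.
\item[(R2)] The pointwise stabilizer in $W$ of a subset of $V$ is generated
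  by the reflections in it.
\end{itemize}

\subsection{The Felder-Veselov conjecture}

By a theorem of Orlik and Solomon \cite{os}, $H^*(M_W)$ is
$W$-equivariantly isomorphic to the graded $\BBC$-algebra $A=A(W)$ that has
anticommuting generators $a_\alpha=a_{-\alpha}$ of degree one, for
$\alpha\in\Phi$, and relations
\[
  \sum_{i=1}^p(-1)^{i-1}a_{\beta_1}\dotsm\widehat{a_{\beta_i}}\dotsm
  a_{\beta_p}=0
  \qquad\text{for linearly dependent $\beta_1,\dots,\beta_p\in\Phi$.}
\]
The action is given by $wa_\alpha=a_{w\alpha}$. We work in $A$ throughout,
and write $\Av=|W|\inverse\sum_{w\in W}w$ for the projection onto $A^W$. For
a set $T$ of roots, or of reflections, $a_T$ is the product of the
corresponding generators in some order, so it is defined up to sign.

Suppose $t\in W$ is an involution, by which we mean that $t^2=1$, with
eigenspaces $V_1$ and $V_{-1}$. Call $t$ \emph{special} if every root has at
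least one of its two projections, onto $V_1$ and onto $V_{-1}$, equal to a
non-zero multiple of a root. Let $S(t)$ be a simple system of
$\Phi\cap V_{-1}$. The conjecture, in the form proved in
\cite[Thm.~2.1, Cor.~2.2]{dpr1}, consists of the next two statements.

\begin{theorem}\label{thm:fv}
  For every finite Coxeter group $W$,
  \begin{enumerate}
  \item $\Av(a_{S(t)})\ne0$ whenever $t$ is a special involution, and
  \item these elements span $A^W$.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fv}
  As $t$ runs through representatives of the conjugacy classes of special
  involutions, the elements $\Av(a_{S(t)})$ form a basis of $A^W$.
\end{corollary}

\subsection{A reduction}

As in \cite{dpr1}, we treat one parabolic subgroup at a time. Let $\CL$ be
the set of subspaces of $V$ that are spanned by roots, including $0$. For
$U\in\CL$, let $A_U$ be the span of the monomials $a_B$, where
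$B\subseteq\Phi$ is a basis of $U$. The product of the generators attached
to linearly dependent roots is zero, and
\begin{equation}\label{eq:dec}
  A=\bigoplus_{U\in\CL}A_U,\qquad wA_U=A_{wU};
\end{equation}
see \cite[\S3.1]{ot}. Write $\pi_U$ for the projection onto $A_U$, and $N_U$
for the setwise stabilizer of $U$ in $W$. It follows from \eqref{eq:dec}
that
\begin{equation}\label{eq:comp}
  \pi_U\Av(x)=|W|\inverse\sum_{g\in N_U}gx\qquad\text{for $x\in A_U$.}
\end{equation}

For any subspace $U$, let $t_U$ be the linear map that is $-1$ on $U$ and
$1$ on $U^\perp$. Every involution in $W$ is $t_U$ for $U=V_{-1}$. If
$t_U\in W$, then $t_U\in W_U$ by (R2), so $t_U$ fixes every vector
orthogonal to $\Phi_U$. Hence
\begin{equation}\label{eq:tU}
  t_U\in W\quad\text{implies}\quad U\in\CL.
\end{equation}

\subsection{Top degree invariants}

The following proposition is proved in \S\ref{sec:3}.

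\begin{proposition}\label{pro:top}
  Suppose $U\in\CL$ and $\Delta$ is a simple system of $\Phi_U$. Then
  \begin{enumerate}
  \item the elements $wa_\Delta$, for $w\in W_U$, span $A_U$, and
  \item the sum $\omega_U=\sum_{w\in W_U}wa_\Delta$ is non-zero if and only
    if $t_U\in W$.
  \end{enumerate}
\end{proposition}

The case $U=V$ describes the invariants in the top degree $A^l=A_V$. Let
$w_S$ be the longest element of $W$. Recall that $-1\in W$ if and only if
$w_S=-1$.

\begin{theorem}\label{thm:top}
  The space $(A^l)^W$ is spanned by $\Av(a_S)$, and the following are
  equivalent:
  \begin{enumerate}
  \item $(A^l)^W\ne0$.
  \item $w_S=-1$.
  \item $\Av(a_S)\ne0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition \ref{pro:top}(1), $(A^l)^W=\Av(A_V)=\BBC\Av(a_S)$. By
  Proposition \ref{pro:top}(2), this is non-zero exactly when $t_V=-1$ lies
  in $W$.
\end{proof}

In \cite[Thm.~2.5]{dpr1} the second condition is that $w_S$ be special. We
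compare the two conditions in \S\ref{ssec:long}.

To pass from $W_U$ to $W$ we need one lemma. Its first part was checked from
the list of special involutions in \cite[Prop.~10]{fv}; the argument below
is modelled on the usual description of the centralizer of an involution in
a Weyl group (compare \cite[\S3]{vogan}). For the second part, a suitable
element is found in \cite[Lem.~2.6]{dpr1} by inspecting Howlett's results.
We construct it in a dihedral subgroup. Involutions of the same kind appear
in Serre's case-by-case study of centralizers \cite{serre}.

\begin{lemma}\label{lem:special}
  Suppose $t=t_U$ lies in $W$.
  \begin{enumerate}
  \item If $t$ is special, then $N_U=W_U\times W_{U^\perp}$.
  \item If $t$ is not special, then $ga_\Delta=-a_\Delta$ for some $g\in W$
    and some simple system $\Delta$ of $\Phi_U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Clearly $W_U\times W_{U^\perp}\subseteq N_U$. Let $g\in N_U$. By (R1),
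  after multiplying $g$ by an element of $W_U\times W_{U^\perp}$ we may
  assume that it stabilizes a chamber of $\Phi_U$ in $U$ and a chamber of
  $\Phi_{U^\perp}$ in $U^\perp$. Chambers are convex, so averaging over
  $\langle g\rangle$ gives points $x$ and $y$ in these two chambers that are
  fixed by $g$. Because $t$ is special, no root is orthogonal to both $x$
  and $y$. Thus $g=1$ by (R2).

  (2) Choose a root $\alpha=\alpha_++\alpha_-$, with $\alpha_+\in U^\perp$
  and $\alpha_-\in U$, such that neither summand is a non-zero multiple of a
  root. Neither summand is zero, since otherwise the other would be
  $\alpha$. So $E=\spn\{\alpha_+,\alpha_-\}$ is a plane, spanned by the roots
  $\alpha$ and $t\alpha$. The only $t$-stable lines in $E$ are
  $\BBR\alpha_+$ and $\BBR\alpha_-$, and they contain no roots. Therefore
  $t$ pairs off the root lines in $E$, and their number $m$ is even. The
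  dihedral group $W_E$ of order $2m$ then contains the half-turn $g=t_E$.

  The element $g$ acts on $U$ as the reflection along $\alpha_-$. As
  $\alpha_-$ is not a multiple of a root, the mirror of this reflection
  meets a chamber of $\Phi_U$. Hence $g$ stabilizes that chamber and
  permutes the corresponding simple system $\Delta$. By \eqref{eq:tU},
  $\Delta$ is a basis of $U$. Since $\det(g|_U)=-1$, the permutation is odd,
  and so $ga_\Delta=-a_\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fv} and Corollary \ref{cor:fv}}

For $U\in\CL$, put $z_U=\Av(a_\Delta)$, where $\Delta$ is a simple system of
$\Phi_U$. Up to sign, $z_U$ depends only on the $W$-orbit of $U$. By
\eqref{eq:dec} and Proposition \ref{pro:top}(1), the elements $z_U$ span
$A^W$. There are three possibilities.
\begin{itemize}
\item If $t_U\notin W$, then $z_U=|W_U|\inverse\Av(\omega_U)=0$ by
  Proposition \ref{pro:top}(2).
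\item If $t_U\in W$ is not special, then $z_U=-z_U$ by Lemma
  \ref{lem:special}(2), so $z_U=0$.
\item Suppose $t=t_U\in W$ is special, so $z_U=\pm\Av(a_{S(t)})$. The group
  $W_{U^\perp}$ fixes $a_\Delta$. Thus \eqref{eq:comp}, Lemma
  \ref{lem:special}(1), and Proposition \ref{pro:top}(2) give
  \[
    \pi_U(z_U)=\frac{|W_{U^\perp}|}{|W|}\,\omega_U\ne0.
  \]
\end{itemize}
This proves the theorem. Finally, $z_U$ lies in $\sum_{w\in W}A_{wU}$, and
non-conjugate involutions have their $(-1)$-eigenspaces in different orbits.
So the corollary follows from \eqref{eq:dec}. \qed

\subsection{The longest element}\label{ssec:long}

This subsection is not needed for Theorem \ref{thm:fv}. If $w_S=-1$, then
$w_S$ is special, but the converse has an exception. In type $I_2(m)$ with
$m\geq3$ odd, which includes $A_2$, the element $w_S$ is a reflection and
hence special, while $(A^2)^W=0$. So \cite[Thm.~2.5]{dpr1}, as worded, needs
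to exclude components of this type. The next lemma shows that Theorem
\ref{thm:top} gives that statement for every $W$ without such a component.

\begin{lemma}
  If $w_S$ is special and $w_S\ne-1$, then $W$ has an irreducible component
  of type $I_2(m)$ with $m\geq 3$ odd.
\end{lemma}

\begin{proof}
  The map $\alpha\mapsto\alpha'=-w_S\alpha$ on simple roots is a non-trivial
  automorphism of the Coxeter graph, of order two. Suppose
  $\alpha\ne\alpha'$, and let $m$ be the order of $s_\alpha s_{\alpha'}$.
  Since $w_S$ fixes no root, the projection $(\alpha+\alpha')/2$ of $\alpha$
  onto $V_{-1}$ must be a multiple of a root. The positive roots in the
  plane of $\alpha$ and $\alpha'$ are $m$ equally spaced unit vectors running
  from $\alpha$ to $\alpha'$, so $m$ is odd. In particular, any two nodes
  exchanged by the automorphism are joined.

  If a third node $\beta$ were joined to $\alpha$, then
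  $\alpha,\beta,\beta',\alpha'$ would form a cycle of length three or four.
  This is impossible, because the sum $v\neq 0$ of the simple roots in a
  cycle would satisfy $(v,v)\leq0$. The same applies to $\alpha'$, so
  $\{\alpha,\alpha'\}$ is a component.
\end{proof}

\section{Residues and sums over chambers}\label{sec:3}

It remains to prove Proposition \ref{pro:top}. Fix $U\in\CL$, of dimension
$p$, and an orientation of $U$. We may assume that $p>0$.

The tools in this section are classical. Residues along flags, and their
relation to the $2^p$ chambers adjacent to a flag, go back to Varchenko and
Gelfand \cite{vg}; see also \cite{sv}. That forms attached to chambers span
the top degree is known for all real arrangements \cite{vg,yoshinaga,el}. We
prove what we need, since one formula yields both parts of the proposition.

\subsection{Iterated residues}

A \emph{frame} is a positively oriented orthonormal basis
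$e=(e_1,\dots,e_p)$ of $U$ such that every subspace
$U_i=\spn\{e_{i+1},\dots,e_p\}$ lies in $\CL$. Every complete flag
$U=U_0\supset U_1\supset\dots\supset U_p=0$ in $\CL$ comes from a frame.
Given a frame, define the \emph{level} $\lev\beta$ of a non-zero
$\beta\in U$ to be the position of its first non-zero coordinate, and let
$\sigma(\beta)=\pm1$ be the sign of that coordinate. Thus $\beta$ has level
$i$ when $\beta\in U_{i-1}\setminus U_i$. There are roots of every level,
because $U_{i-1}$ is spanned by roots.

Let $\partial$ be the graded derivation of $A$ with $\partial a_\alpha=1$
for all $\alpha\in \Phi$ (see \cite[\S3.1]{ot}), and define
\[
  \Res_e=(\pi_{U_p}\partial)\dotsm(\pi_{U_2}\partial)(\pi_{U_1}\partial)
  \colon A_U\to A_0=\BBC.
\]
To keep track of signs, for a basis
$B=\{\beta_1,\dots,\beta_p\}\subseteq\Phi$ of $U$ put
$[B]=\pm a_{\beta_1}\dotsm a_{\beta_p}$, where the sign is the orientation of
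$(\beta_1,\dots,\beta_p)$. This does not depend on the numbering of $B$, and
$w[B]=\det(w)\,[wB]$ for $w\in W_U$.

\begin{lemma}\label{lem:res}
  \begin{enumerate}
  \item If $x\in A_U$ is non-zero, then $\Res_ex\ne0$ for some frame $e$.
  \item For a basis $B\subseteq\Phi$ of $U$, we have
    $\Res_e[B]=\prod_{\beta\in B}\sigma(\beta)$ if $B$ has one root of each
    level, and $\Res_e[B]=0$ otherwise.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Take $\beta\in\Phi_U$. Then $a_\beta x=0$, and applying $\partial$
  gives $x=a_\beta\,\partial x$. So $\partial x\ne0$, and hence
  $\pi_{U_1}\partial x\ne0$ for some $U_1\in\CL$ of codimension one in $U$.
  Repeating this step produces the required flag.

  (2) The map $\pi_{U_1}\partial$ sends $a_{\beta_1}\dotsm a_{\beta_p}$ to
  zero unless exactly one of the roots has level $1$. If that root is
  $\beta_1$, then the image is $a_{\beta_2}\dotsm a_{\beta_p}$. By induction,
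  the residue is zero unless $B$ can be numbered so that $\lev\beta_i=i$ for
  all $i$, and in that case $\Res_e(a_{\beta_1}\dotsm a_{\beta_p})=1$. The
  coordinate matrix of $(\beta_1,\dots,\beta_p)$ is then triangular, so the
  orientation of this basis is $\prod_i\sigma(\beta_i)$.
\end{proof}

\subsection{A signed sum over chambers}

For an arbitrary subset $B$ of $\Phi_U$, define
\[
  \Omega(B)=\sum_{\Delta}(-1)^{\nu(B,\Delta)}\,[\Delta]\in A_U,
\]
where $\Delta$ runs over the simple systems of $\Phi_U$, and $\nu(B,\Delta)$
is the number of roots in $B$ that are negative with respect to $\Delta$.

\begin{lemma}\label{lem:key}
  Suppose $e$ is a frame and $B$ contains $n_i$ roots of level $i$. Then
  \[
    \Res_e\Omega(B)=\prod_{\beta\in B}\sigma(\beta)\cdot
    \prod_{i=1}^p\bigl(1-(-1)^{n_i}\bigr).
  \]
\end{lemma}

\begin{proof}
  For $\epsilon\in\{\pm1\}^p$, the lexicographic order defined by the basis
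  $(\epsilon_1e_1,\dots,\epsilon_pe_p)$ gives the positive system
  \[
    P_\epsilon=\{\,\beta\in\Phi_U\mid
    \epsilon_{\lev\beta}\,\sigma(\beta)=1\,\}.
  \]
  Each $P_\epsilon$ contains roots of every level, so these $2^p$ positive
  systems are distinct. Let $\Delta_\epsilon$ be the simple system in
  $P_\epsilon$. The level of a combination of roots in $P_\epsilon$ with
  positive coefficients is the least level among those roots. Therefore
  $\Delta_\epsilon$ also contains roots of every level, hence exactly one of
  each, and $\Res_e[\Delta_\epsilon]=\epsilon_1\dotsm\epsilon_p$ by Lemma
  \ref{lem:res}(2).

  Conversely, suppose $\Delta$ is a simple system with $\Res_e[\Delta]\ne0$.
  Then $\Delta=\{\delta_1,\dots,\delta_p\}$ with $\lev\delta_i=i$. Setting
  $\epsilon_i=\sigma(\delta_i)$, we have $\Delta\subseteq P_\epsilon$, and so
  $\Delta=\Delta_\epsilon$.

  Thus only the $\Delta_\epsilon$ contribute to the residue, and
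  \[
    \Res_e\Omega(B)
    =\sum_{\epsilon}\epsilon_1\dotsm\epsilon_p
    \prod_{\beta\in B}\epsilon_{\lev\beta}\,\sigma(\beta)
    =\prod_{\beta\in B}\sigma(\beta)\cdot\prod_{i=1}^p\;
    \sum_{\epsilon_i=\pm1}\epsilon_i^{\,n_i+1}.\qedhere
  \]
\end{proof}

\subsection{Proof of Proposition \ref{pro:top}}

We apply Lemma \ref{lem:key} first to a basis and then to a positive system.

(1) Suppose $B\subseteq\Phi$ is a basis of $U$. Then $\sum_i n_i=p$, so the
$n_i$ are all odd only when they all equal $1$. By Lemmas \ref{lem:res}(2)
and \ref{lem:key}, $\Omega(B)$ and $2^p[B]$ have the same residue for every
frame, and so they are equal by Lemma \ref{lem:res}(1). Thus $a_B$ is a
linear combination of monomials attached to simple systems. By (R1), these
are the elements $\pm wa_\Delta$ with $w\in W_U$.

(2) Let $P$ be the positive system containing $\Delta$. By (R1),
\[
  \Omega(P)=\sum_{w\in W_U}\det(w)\,[w\Delta]=\sum_{w\in W_U}w[\Delta]
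  =\pm\omega_U.
\]
For $B=P$, the number $n_i$ counts the root lines that lie in $U_{i-1}$ but
not in $U_i$. By Lemmas \ref{lem:res}(1) and \ref{lem:key}, $\omega_U\ne0$ if
and only if there is a frame for which $n_1,\dots,n_p$ are all odd. For any
frame and any $i$,
\begin{equation}\label{eq:parity}
  \text{if $t_{U_i}\in W$, then $n_i$ is odd if and only if $e_i$ is a root.}
\end{equation}
Indeed, the involution $t_{U_i}$ permutes the $n_i$ lines just mentioned,
and $\BBR e_i$ is the only line in $U_{i-1}$ outside $U_i$ that it
stabilizes.

Suppose all $n_i$ are odd. We have $t_{U_p}=1\in W$. If $t_{U_i}\in W$ with
$i\geq 1$, then $e_i$ is a root by \eqref{eq:parity}, and so
$t_{U_{i-1}}=s_{e_i}t_{U_i}\in W$. By descending induction, $t_U\in W$.

Conversely, suppose $t_U\in W$. We split off one reflection at a time, as in
the familiar proof that an involution is a product of reflections in
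orthogonal roots (see \cite{springer}). Start with $U_0=U$. If $U_{i-1}\ne0$
and $t_{U_{i-1}}\in W$, then $U_{i-1}$ contains a root $e_i$ by
\eqref{eq:tU}. Put $U_i=U_{i-1}\cap e_i^\perp$. Then
$t_{U_i}=s_{e_i}t_{U_{i-1}}\in W$, and $U_i\in\CL$ by \eqref{eq:tU}. After
changing the sign of $e_1$ if necessary, we obtain a frame consisting of
roots. For this frame all $n_i$ are odd, by \eqref{eq:parity}. Hence
$\omega_U\ne0$. \qed

\end{document}
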